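\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[Elementary proofs of the Gal--Grizzard theorems]{On composita of degree $d$ extensions:\\ elementary proofs of the Gal--Grizzard theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $k^{[d]}$ for the field generated by all elements of degree $d$ over a number field $k$. Gal and Grizzard proved that $k^{[d]}$ contains every extension of smaller degree exactly when $d<5$. We give a short proof that rests on Kummer theory, Sylow's theorems and Bertrand's postulate. We also reprove their three theorems on the degrees needed to generate subfields of $k^{[d]}$, including the theorem that for prime $d$ every finite Galois subextension is generated by elements of degree at most $d$. The embedding and realization theorems of Neumann and Shafarevich, Jordan's theorem on primitive groups, tables of transitive groups and the classification of finite simple groups are all avoided.
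\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$ and an algebraic closure, inside which all our extensions are taken. For $d\geq 1$ put
\[
k^{[d]}=k\big(\beta \mid [k(\beta):k]=d\big),\qquad
k^{(d)}=k\big(\beta \mid [k(\beta):k]\leq d\big).
\]
Gal and Grizzard \cite{GG} compared these two fields and studied generators for their subfields. Our purpose is to give simpler proofs of their theorems, which we number as in the arXiv version of \cite{GG}. The first is the following.

\begin{theorem}\label{main}
Every number field $k$ has these properties:
\begin{enumerate}
\item[(a)] $k^{[2]}\subseteq k^{[d]}$ whenever $d\geq 2$;
\item[(b)] $k^{[3]}\subseteq k^{[4]}$;
\item[(c)] if $d\geq 5$, then $k^{[p]}\not\subseteq k^{[d]}$ for some prime $p<d$.
\end{enumerate}
\end{theorem}

\begin{corollary}
Over a number field $k$, the equality $k^{[d]}=k^{(d)}$ holds exactly for $d\leq 4$.
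\end{corollary}

The other theorems use the following terminology from \cite{GG}.

\begin{definition}
An algebraic extension of $k$ is \emph{bounded} if, for some constant $c$, each of its finite subextensions is generated by elements of degree at most $c$ over $k$. It is \emph{Galois bounded} if this holds for its finite Galois subextensions.
\end{definition}

Interest in these properties comes from the work of Bombieri and Zannier \cite{BZ} on heights in $k^{(d)}$. Checcoli \cite{Ch} was the first to show that $k^{(d)}/k$ need not be Galois bounded. Gal and Grizzard obtained the following information on how the answer depends on $d$.

\begin{theorem}\label{bdd}
Over a number field $k$, the extension $k^{[d]}/k$ is bounded exactly for $d\leq 2$.
\end{theorem}

\begin{theorem}\label{prime}
For an arbitrary field $k$ and a prime $p$, every finite Galois subextension of $k^{[p]}/k$ is generated by elements of degree at most $p$ over $k$.
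\end{theorem}

\begin{theorem}\label{galunbdd}
Let $k$ be a global field, that is, a number field or a global function field. Then $k^{[d]}/k$ is not Galois bounded if
\begin{enumerate}
\item[(a)] $p^2\mid d$ for some prime $p$, or
\item[(b)] $pq\mid d$ for some primes $p,q$ with $q\equiv 1 \pmod p$.
\end{enumerate}
\end{theorem}

The only earlier proofs of these theorems that we know are those of \cite{GG}, so we compare with them. There, parts (a) and (b) of Theorem \ref{main} are deduced from Neumann's embedding theorem for $S_d$ and Shafarevich's embedding theorem for nilpotent kernels, and a separate elementary proof of (a) is given for $k=\QQ$. Here both parts come from one Kummer extension. Part (c) is proved in \cite{GG} by showing that a transitive group containing a suitable $p$-cycle contains $A_d$, using Jordan's theorem and tables for $d\leq 7$, and then by an induction on fibered products. We never identify the group. A look at one Sylow subgroup shows that a quotient of order $p$ forces $d=p+1$ to be a prime power.

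Theorems \ref{bdd} and \ref{galunbdd} are proved in \cite{GG} with two families of examples, dihedral and extraspecial, which are realized by Shafarevich's theorem on solvable groups. We use one pigeonhole argument and the same Kummer construction as before. Finally, the proof of Theorem \ref{prime} in \cite{GG} starts from a structure theorem for groups of prime degree. This is derived from a theorem of Burnside and the classification of finite simple groups, with a remark that an elementary proof exists. An induction and the theorems of Schur--Zassenhaus and Maschke follow. We need only the Frattini argument and a complement to one normal subgroup of order $p$. The classical lemmas we use are credited where they appear, and are proved in full.

Sections 2 and 3 each contain one preliminary statement, and Theorem \ref{main} is deduced from these in Section 4. Section 5 treats Theorems \ref{bdd} and \ref{galunbdd}. Section 6, which depends only on Section 2, treats Theorem \ref{prime}.

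\section{Preliminaries on permutation groups}

A \emph{transitive group of degree $d$} is a transitive subgroup of $S_d$. Recall that an abelian transitive group acts regularly, so its order equals its degree. We write $C_m$ for the cyclic group of order $m$. The following observation is standard.

\begin{lemma}\label{normal}
Let $p$ be prime, and let $G$ be a transitive group of degree $d<2p$ containing a $p$-cycle $g$. Then every nontrivial normal subgroup of $G$ is transitive.
\end{lemma}

\begin{proof}
The orbits of such a subgroup are permuted transitively by $G$, so they have a common size $m\geq 2$. There are fewer than $p$ of them, so $g$ preserves each one. One of them therefore contains the support of $g$. Thus $m\geq p>d/2$, and $m=d$.
\end{proof}

\section{Kummer theory and split embedding problems}

We use the standard fact that in a finite Galois extension of global fields some finite prime splits completely. (Almost any prime modulo which the minimal polynomial of a primitive element has a root will do, and Euclid's argument gives infinitely many such primes.) The next proposition and the idea of its proof are classical, going back to Scholz \cite{Sch}; see also Ikeda \cite{Ik}.

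\begin{proposition}\label{kummer}
Let $K/k$ be a finite Galois extension of global fields with group $G$. Let $m\geq 2$ be an integer that is either invertible in $k$ or equal to its characteristic, and let $M$ be a $(\ZZ/m)[G]$-module generated by one element. Then $K$ lies in a Galois extension of $k$ with group $M\rtimes G$.
\end{proposition}

\begin{proof}
Suppose $m$ is invertible in $k$. We may assume that $K$ contains the $m$th roots of unity: enlarging $K$ replaces $G$ by a group $\widetilde G$ acting on $M$ through $G$, and $M\rtimes\widetilde G$ maps onto $M\rtimes G$ compatibly with the projections to $G$. Likewise we may assume $M=(\ZZ/m)[G]$.

Take a prime of $K$ above a completely split prime of $k$, and choose $a\in K$ with valuation $1$ at this prime and $0$ at its other conjugates. For $\sigma\in G$ put $f_\sigma=x^m-\sigma a$. The splitting field $L$ of $\prod_\sigma f_\sigma\in k[x]$ over $K$ is Galois over $k$. The valuations show that the $\sigma a$ are independent modulo $m$th powers. By Kummer theory, $A=\Gal(L/K)$ is the direct product of cyclic groups $A_\sigma$ of order $m$, where $A_\sigma$ permutes the roots of $f_\sigma$ regularly and fixes the other roots. Conjugation by a lift of $\tau\in G$ carries $A_\sigma$ to $A_{\tau\sigma}$, so $A\cong(\ZZ/m)[G]$. Moreover, $A$ acts regularly on the sets consisting of one root of each $f_\sigma$. The stabilizer in $\Gal(L/k)$ of one such set is therefore a complement to $A$, and $\Gal(L/k)\cong A\rtimes G$.

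If $m$ is the characteristic, argue in the same way with $f_\sigma=x^m-x-1/\sigma a$ and Artin--Schreier theory. A nontrivial $\FF_m$-linear combination of the $1/\sigma a$ has a simple pole, so it is not of the form $b^m-b$ with $b\in K$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of parts \textup{(a)} and \textup{(b)}]
Suppose that the module $M$ in Proposition \ref{kummer} is faithful and has $d$ elements. Then $M\rtimes G$ acts faithfully and transitively on $M$ by affine maps. The extension obtained is thus generated by the fixed fields of the point stabilizers, which have degree $d$. Hence $K\subseteq k^{[d]}$.

For (a), let $K/k$ be quadratic and $d\geq 3$, and take $M=\ZZ/d$ with $G$ acting by $\pm1$. For (b), let $K$ be the splitting field of an irreducible cubic, and take $M=\FF_2^2$, with $G\leq S_3\cong\GL_2(\FF_2)$ permuting the three nonzero vectors transitively.
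\end{proof}

Part (c) comes from the following obstruction.

\begin{proposition}\label{obstruction}
Let $p$ be a prime with $d/2<p<d$, and let $A$ be a normal subgroup of a transitive group of degree $d$. If $A$ has a normal subgroup $N$ of index $p$, then $d$ is a prime power and $d=p+1$.
\end{proposition}

\begin{proof}
Take $g\in A$ of order $p$. It is a $p$-cycle, so $A$ is transitive by Lemma \ref{normal}. Let $q$ be any prime dividing $d$, and note that $q\neq p$. Since $p^2\nmid d!$, the order of $N$ is prime to $p$, and hence so is the number of its Sylow $q$-subgroups. Thus $g$ normalizes one of them, say $Q$. Now $Q$ is also a Sylow subgroup of $A$, whose point stabilizers have index divisible by $q$. So $Q$ fixes no point.

Restrict $Q\langle g\rangle$ to its orbit $\Delta$ containing the support of $g$. The image of $Q$ is a nontrivial normal $q$-subgroup. Its center $Z$ is transitive on $\Delta$ by Lemma \ref{normal}, hence regular, so $|\Delta|=|Z|=q^a$ for some $a$. As $q^a\neq p$, the cycle $g$ fixes some $x\in\Delta$. For $z\in Z$, it fixes $zx$ exactly when it commutes with $z$. Therefore $q^a-p$, the number of fixed points of $g$ in $\Delta$, is the order of a subgroup of $Z$. This number is prime to $q$, so it equals $1$.

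Thus $p+1$ is a power of every prime dividing $d$. It follows that $d$ and $p+1$ are powers of the same prime, and $d/2<p+1\leq d$ gives $d=p+1$.
\end{proof}

\begin{proof}[Proof of part \textup{(c)}]
Bertrand's postulate says that for each integer $r\geq 2$ there is a prime $p$ with $r<p<2r$. If $d$ is not a power of $2$, apply it with $r=\lfloor d/2\rfloor$. If $d$ is a power of $2$, apply it with $r=d/2-1$, noting that $d/2$ is composite. In both cases $p$ is an odd prime with $d/2<p<d$ for which the conclusion of Proposition \ref{obstruction} is false.

By Proposition \ref{kummer} with $G=1$, there is a cyclic extension $K/k$ of degree $p$. Suppose $K\subseteq k^{[d]}$. Then $K\subseteq L_1\cdots L_n$ for splitting fields $L_i$ of irreducible polynomials of degree $d$. Take $n$ minimal and put $F=L_1\cdots L_{n-1}$, with $F=k$ if $n=1$. Then $KF/F$ is cyclic of degree $p$, so $C_p$ is a quotient of
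\[
\Gal(FL_n/F)\cong\Gal(L_n/L_n\cap F).
\]
Since $F/k$ is Galois, the group on the right is normal in the transitive group $\Gal(L_n/k)$. This contradicts Proposition \ref{obstruction}.
\end{proof}

\section{Unboundedness: proofs of Theorems \ref{bdd} and \ref{galunbdd}}

The subgroup $H$ below is modelled on the extraspecial construction of Checcoli \cite{Ch}, an idea attributed to Lucchini, and on the dihedral example in \cite[Section 5]{GG}. A familiar pigeonhole argument with commutators makes the structure of those particular groups irrelevant.

\begin{lemma}\label{pigeon}
Let $W$ be a finite group with a commutator $z=[x,y]\neq 1$. Suppose that $E/k$ has a Galois subextension with group $W^n$ for every $n$. Then $E/k$ is not bounded. If $z$ is central in $W$, then $E/k$ is not Galois bounded.
\end{lemma}

\begin{proof}
Given an integer $c\geq 1$, take $n>c!$ and $L\subseteq E$ with $\Gal(L/k)=W^n$. Write $w_i$ for the copy of $w\in W$ in the $i$th factor. Let $H$ be the kernel of the product map $\langle z\rangle^n\to\langle z\rangle$, so that no $z_i$ lies in $H$. If $z$ is central, then $L^H/k$ is Galois.

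Let $\beta\in L^H$ have degree at most $c$. Two of $x_1,\dots,x_n$, say $x_i$ and $x_j$ with $i\neq j$, induce the same permutation of the conjugates of $\beta$. Then $z_i=[x_i,y_i]$ acts on these conjugates as $[x_j,y_i]=1$ does. Since $z_1z_i^{-1}\in H$, we see that $z_1$ fixes $\beta$. But $z_1$ does not fix all of $L^H$, so such elements $\beta$ do not generate $L^H$.
\end{proof}

\begin{lemma}\label{powers}
Let $k$ be a global field, and let $W$ be obtained from the trivial group by finitely many steps $G\mapsto M\rtimes G$ of the kind in Proposition \ref{kummer}. If $W$ is a transitive group of degree $c$ and $c\mid d$, then $k^{[d]}/k$ has a Galois subextension with group $W^n$ for every $n$.
\end{lemma}

\begin{proof}
We have $X\times(M\rtimes G)=M\rtimes(X\times G)$, with $X$ acting trivially on $M$. So $W^n$ is obtained by steps of the same kind, and Proposition \ref{kummer} realizes it over $k$. The resulting field is generated by separable extensions $F/k$ of degree $c$. Each $F$ lies in a separable extension of degree $d$, hence in $k^{[d]}$: if $e=d/c>1$, adjoin a root of the Eisenstein polynomial $x^e+\pi x+\pi$, where $\pi$ is a uniformizer at a finite prime of $F$.
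\end{proof}

\begin{proof}[Proof of Theorem \ref{bdd}]
For $d\leq 2$, every finite subextension of $k^{[d]}/k$ has an elementary abelian $2$-group as Galois group, so it is generated by square roots. For $d\geq 3$, apply Lemmas \ref{powers} and \ref{pigeon} to the nonabelian group $W=\ZZ/d\rtimes\{\pm1\}$ of degree $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{galunbdd}]
Let $P=C_p\wr C_p=\FF_p[C_p]\rtimes C_p$. As a nonabelian $p$-group it has a nontrivial central commutator, in the last nontrivial term of its lower central series. By Lemma \ref{pigeon} it is enough to realize every $P^n$ inside $k^{[d]}$. In case (a) this follows from Lemma \ref{powers}, because $P$ is transitive of degree $p^2$.

In case (b), regard $C_p$ as a subgroup of $\FF_q^\times$, and put
\[
W=(\FF_q\rtimes C_p)\wr C_p=\FF_q^{\,p}\rtimes P.
\]
This is a transitive group of degree $pq$, and the $P$-module $\FF_q^{\,p}$ is generated by its first basis vector. Lemma \ref{powers} realizes $W^n$, and hence its quotient $P^n$, inside $k^{[d]}$.
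\end{proof}

\section{Galois boundedness for prime degree}

Fix a prime $p$. For a finite group $X$, let $R(X)$ be the subgroup generated by all commutators and all $(p-1)$st powers. We need two classical facts. The first is the Frattini argument in prime degree; compare \cite[Theorem 4.1]{DMQTZ}, where a form of it is credited to Wielandt. The second is a special case of a theorem of Gasch\"utz \cite{Ga}, which we prove by Wielandt's transversal argument (cf.\ \cite[Section 3.3]{KS}).

\begin{lemma}\label{frattini}
If $X$ is a transitive group of degree $p$, then every nontrivial normal subgroup $Y$ of $X$ contains $R(X)$.
\end{lemma}

\begin{proof}
By Lemma \ref{normal}, $Y$ is transitive, so it has a Sylow subgroup $P$ of order $p$. The Frattini argument gives $X=YN_X(P)$. Since $P$ is its own centralizer in $S_p$, the group $N_X(P)/P$ embeds in $\Aut(P)\cong C_{p-1}$. Its quotient $X/Y$ is therefore cyclic of order dividing $p-1$.
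\end{proof}

\begin{lemma}\label{complement}
Let $X$ be a finite group with an elementary abelian Sylow $p$-subgroup $P$, and let $Z$ be a normal subgroup of order $p$. Then some subgroup of index $p$ in $X$ does not contain $Z$.
\end{lemma}

\begin{proof}
Write $P=Z\times P_0$. Then $Z$ acts freely on $X/P_0$, with $m=[X:P]$ orbits, and $X$ permutes the subsets that meet each orbit exactly once. For two such subsets $S,S'$, put $\delta(S,S')=\prod_{s\in S}z_s$, where $z_s\in Z$ is defined by $z_ss\in S'$. For $x\in X$ and $z\in Z$ we have
\begin{gather*}
\delta(S,S')\,\delta(S',S'')=\delta(S,S''),\\
\delta(xS,xS')=x\,\delta(S,S')\,x^{-1},\qquad \delta(S,zS)=z^m.
\end{gather*}
So $\delta(S,S')=1$ is an $X$-invariant equivalence relation. As $p\nmid m$, the group $Z$ permutes its classes regularly. Take the stabilizer in $X$ of a class.
\end{proof}

As in \cite{GG}, Theorem \ref{prime} is a translation of the following statement about groups.

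\begin{proposition}\label{intersection}
Let $G\leq S_p^n$ have transitive image in every factor. Then each normal subgroup $N$ of $G$ equals the intersection $N^*$ of the subgroups of index at most $p$ that contain it.
\end{proposition}

\begin{proof}
Note that $N^*$ is normal, and put $R=R(G)$. The group $G/NR$ is a product of cyclic groups of order less than $p$. Hence $N^*\leq NR$, which gives $N^*=N(N^*\cap R)$. Suppose $N^*\neq N$, and choose a normal subgroup $A$ of $G$ minimal subject to
\[
A\leq N^*\cap R,\qquad A\not\leq N.
\]
Choose a projection $\pi\colon G\to S_p$ with $\pi(A)\neq1$, and put $T=\pi(R)=R(\pi(G))$. Lemma \ref{frattini} gives $\pi(A)=T$, and minimality gives $A\cap\ker\pi\leq N$. If $\pi(A\cap N)$ were nontrivial, it too would equal $T$, and then $A=(A\cap N)(A\cap\ker\pi)\leq N$. Therefore
\[
A\cap N=A\cap\ker\pi,\qquad AN/N\cong T.
\]

The group $\ker\pi$ is an intersection of point stabilizers, which have index $p$. It does not contain $N^*$, so it does not contain $N$. Thus $T\leq\pi(N)$ by Lemma \ref{frattini}, and
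\[
[T,T]\leq\pi([A,N])\leq\pi(A\cap N)=1.
\]
So $T$ is abelian. It is transitive by Lemma \ref{normal}, and hence $AN/N$ has order $p$. The Sylow $p$-subgroups of $G/N$ are elementary abelian, as those of $S_p^n$ are. Lemma \ref{complement} now gives a subgroup of index $p$ in $G$ that contains $N$ but not $A$. This contradicts $A\leq N^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{prime}]
Let $K/k$ be a finite Galois subextension of $k^{[p]}/k$. An element of degree $p$ is either separable or purely inseparable. So $K$ lies in a purely inseparable extension of a compositum $L$ of finitely many splitting fields of irreducible separable polynomials of degree $p$. Since $KL/L$ is separable, $K\subseteq L$. By Proposition \ref{intersection}, $\Gal(L/K)$ is an intersection of subgroups of index at most $p$ in $\Gal(L/k)$. Their fixed fields have degree at most $p$ over $k$, and together they generate $K$.
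\end{proof}

\end{document}
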